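\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pc}{\chi_{pc}}

\title{A one-swap proof of the $\Delta+n/2$ bound\\ for proportional choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaul, Mudrock, Pelsmajer and Reiniger proved that a graph with $n$ vertices and maximum degree $\Delta\ge1$ is proportionally $k$-choosable for all $k\ge\Delta+\lceil n/2\rceil$. We give a one-page proof that uses no outside theorem. Rounding gives a possibly improper coloring with the correct class sizes, and any monochromatic edge can then be removed by recoloring one vertex or swapping the colors of two. A small change in the count lowers the bound to about $3\Delta/4+n/2$. The rounding step also gives short proofs of the same authors' theorems on small components and on stars.
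\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A \emph{$k$-assignment} $L$ gives each vertex $v$ of a graph $G$ a list $L(v)$ of $k$ colors. Let $\eta(c)$ be the number of lists that contain the color $c$.

A \emph{labelling} is a map $f$ with $f(v)\in L(v)$ for every vertex $v$. It is \emph{proportional} if each color $c$ is used $\lfloor\eta(c)/k\rfloor$ or $\lceil\eta(c)/k\rceil$ times. An edge is \emph{bad} if its ends have the same color. The graph $G$ is \emph{proportionally $k$-choosable} if every $k$-assignment has a proportional labelling with no bad edge. The least such $k$ is denoted $\pc(G)$.

Kaul, Mudrock, Pelsmajer and Reiniger introduced this notion. Their main bound \cite[Theorem~6]{KMPR} is that every graph with $n$ vertices and maximum degree $\Delta\ge1$ satisfies
\begin{equation}\label{eq:KMPR}
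\pc(G)\le\Delta+\lceil n/2\rceil .
\end{equation}
They also showed that proportional $k$-choosability implies proportional $(k+1)$-choosability. We prove the following slightly stronger form of \eqref{eq:KMPR}, directly for all $k$.

\begin{theorem}\label{thm:main}
A graph with $n$ vertices and maximum degree $\Delta\ge1$ is proportionally $k$-choosable for every integer $k\ge\Delta+\lfloor n/2\rfloor$.
\end{theorem}

\paragraph{Previous proofs.}
We know of two routes to \eqref{eq:KMPR}.

The original proof has two stages. The first \cite[Lemma~30]{KMPR} finds a proper coloring that uses no color too often. It needs a minimal counterexample, a division of the colors into four types, and color shifts along paths of an auxiliary digraph. The second \cite[Lemma~29]{KMPR} repairs the colors that are used too rarely. It needs another extremal choice and another digraph argument.

Recently Grace and Mudrock \cite{GM} proved a conjecture of Mudrock \cite{M}: if $G$ has an edge, then
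\begin{equation}\label{eq:GM}
\pc(G)\le\Delta+\operatorname{col}(G)-1\le2\Delta,
\end{equation}
where $\operatorname{col}(G)$ is the coloring number. Together with the easy bound $\pc(G)\le n$, this gives $\pc(G)\le\min\{2\Delta,n\}\le\Delta+\lfloor n/2\rfloor$. Their proof is topological. It uses the Aharoni--Berger theorem on the intersection of a matroid and a simplicial complex, and Meshulam's theorem on the connectivity of independence complexes. We do not reprove \eqref{eq:GM}, which is much stronger than \eqref{eq:KMPR} when $\Delta$ is small.

\paragraph{What is new.}
Our main contribution is the proof in Section~\ref{sec:proof}. The original proof keeps the coloring proper and repairs the class sizes. We keep the class sizes correct and repair the bad edges. In this order each repair changes at most two vertices, and no induction on the graph, auxiliary digraph or topology is needed.

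Both ingredients have precedents, and both are proved in full here. The rounding lemma is classical \cite{B}, and we give the standard cycle-or-path proof (see \cite{GKPS}). Proportional labellings were obtained in another way in \cite[Lemma~19]{KMPR}. Swapping two vertices to reduce the number of conflicts is familiar from Sauer and Spencer \cite{SS}. Similar exchanges occur as single cases of longer arguments in \cite[Lemma~30]{KMPR} and, for complete bipartite graphs, in \cite{MHSS}. The new observation is that, once we start from a proportional labelling, this exchange proves the whole theorem.

Sections~\ref{sec:better} and~\ref{sec:other} are not needed for Theorem~\ref{thm:main}. The first gives a sharper bound, which appears to be new. The second reproves the other two theorems of \cite{KMPR}.

\section{The proof}\label{sec:proof}

In a graph with weighted edges, the \emph{total} at a node is the sum of the weights of the edges at that node.

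\begin{lemma}\label{lem:round}
Real weights on the edges of a bipartite graph can each be rounded up or down to an integer so that every total is also rounded up or down. Integer weights and totals are left unchanged.
\end{lemma}

\begin{proof}
Call an edge \emph{fractional} if its weight is not an integer, and suppose there is such an edge. Either the fractional edges contain a cycle, necessarily even, or they form a forest and contain a path between two leaves of that forest. Alternately add and subtract $\varepsilon$ along this cycle or path, letting $\varepsilon$ grow from $0$ until one of its weights first becomes an integer.

The only totals that change are those at the ends of the path. Each of these differs by a fixed integer from the weight of the one fractional edge at that end. So no weight or total passes an integer or moves off one, and the number of fractional edges drops. Repeat until none remains.
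\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a $k$-assignment. The hypothesis gives $2(k-\Delta)\ge n-1$. Since $\Delta\ge1$, it follows that $n<2k$.

\medskip\noindent
\emph{Step 1: a proportional labelling exists.}
Form a bipartite graph by joining each vertex $v$ to each color in $L(v)$ with an edge of weight $1/k$. The total is $1$ at each vertex and $\eta(c)/k$ at each color $c$. After rounding by Lemma~\ref{lem:round}, each vertex has exactly one edge of weight $1$, and these edges define a proportional labelling.

\medskip\noindent
\emph{Step 2: removing a bad edge.}
Choose a proportional labelling $f$ with the fewest bad edges, and suppose that $vw$ is bad, with $f(v)=f(w)=c$. Since $c$ is used at least twice, $k<\eta(c)\le n<2k$. Thus proportionality allows $c$ to be used once or twice, and $v,w$ are the only vertices of color $c$. Let
\[
C=L(v)\setminus f(N(v)).
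\]
Then $|C|\ge k-\Delta$ and $c\notin C$.

Every color in $C$ is used by $f$. Indeed, an unused color $a\in C$ has $0<\eta(a)<k$, so it may be used once. Recoloring $v$ with $a$ would then give a proportional labelling with fewer bad edges.

Now let
\[
A=\{u: f(u)\in C\},\qquad B=\{u\notin N[w]: c\in L(u)\}.
\]
We have $|A|\ge|C|\ge k-\Delta$ and $|B|\ge(k+1)-(\Delta+1)=k-\Delta$, so $|A|+|B|\ge n-1$. Both sets lie among the $n-2$ vertices other than $v$ and $w$. Hence there is a vertex $u\in A\cap B$.

Swap the colors of $u$ and $v$. Both receive colors from their lists and no class changes size, so the result is a proportional labelling. There is no bad edge at $u$, because the class of $c$ is now the nonadjacent pair $\{u,w\}$. There is no bad edge at $v$, because $v$ now has a color in $C$ and none of its neighbors does. All other edges are unaffected. So the number of bad edges has dropped, a contradiction.
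\end{proof}

\section{A sharper count}\label{sec:better}

The vertex $v$ can also take a color that appears on exactly one of its neighbors, provided that it swaps with that neighbor. This improves the bound.

\begin{theorem}\label{thm:better}
A graph with $n$ vertices and maximum degree $\Delta\ge1$ is proportionally $k$-choosable whenever $2k\ge n-1+\Delta+\lceil\Delta/2\rceil$.
\end{theorem}

\begin{proof}
Again $n<2k$. Take $f,v,w,c$ and $B$ as above, but let $C$ be the set of colors in $L(v)\setminus\{c\}$ that appear on at most one neighbor of $v$. Since $v$ has at most $\Delta-1$ neighbors other than $w$,
\[
|C|\ge k-1-\lfloor(\Delta-1)/2\rfloor=k-\lceil\Delta/2\rceil .
\]
As before, every color in $C$ is used. Form $A$ by choosing one vertex of each color in $C$, taking the neighbor of $v$ of that color if there is one. Then $A$ and $B$ avoid $v$ and $w$, and $|A|+|B|\ge2k-\Delta-\lceil\Delta/2\rceil\ge n-1$. So there is a vertex $u\in A\cap B$. No neighbor of $v$ other than $u$ has color $f(u)$, and $u$ is not adjacent to $w$. Swapping the colors of $u$ and $v$ therefore gives a proportional labelling with fewer bad edges, a contradiction.
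\end{proof}

For example, for a regular graph of degree $n/2$, both \eqref{eq:KMPR} and \eqref{eq:GM} give $\pc(G)\le n$, while Theorem~\ref{thm:better} gives $\pc(G)\le\lceil7n/8\rceil$.

\section{Small components and stars}\label{sec:other}

\begin{theorem}[{\cite[Theorem~9]{KMPR}}]
If every component of $G$ has at most $k$ vertices, then $G$ is proportionally $k$-choosable.
\end{theorem}

\begin{proof}
Let $L$ be a $k$-assignment. For a component $H$ and a color $c$, let $\eta_H(c)\le k$ be the number of vertices of $H$ whose lists contain $c$. Form a bipartite graph with the pairs $(H,c)$ on one side, and the vertices and colors on the other. Join $(H,c)$ with weight $1/k$ to each vertex of $H$ whose list contains $c$, and join it to $c$ with weight $-\eta_H(c)/k\in[-1,0]$. The totals are $1$ at each vertex, $0$ at each pair, and $-\eta(c)/k$ at each color $c$.

Apply Lemma~\ref{lem:round}. Each vertex $v$ now has exactly one edge of weight $1$; let $(H,f(v))$ be its other end. The total at $(H,c)$ is still $0$, so the edge from $(H,c)$ to $c$ has weight $-|f^{-1}(c)\cap V(H)|$. This weight is $0$ or $-1$, so no color is repeated in a component and no edge is bad. The total at $c$ is $-|f^{-1}(c)|$, so $f$ is proportional.
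\end{proof}

\begin{theorem}[{\cite[Theorem~11]{KMPR}}]
The star $K_{1,m}$ is proportionally $k$-choosable if and only if $m\le2k-2$. Hence $\pc(K_{1,m})=1+\lceil m/2\rceil$.
\end{theorem}

\begin{proof}
Let $z$ be the center. If $m\ge2k-1$ and all lists are equal, then every color must be used at least twice, so some edge at $z$ is bad. Now let $m\le2k-2$ and let $L$ be a $k$-assignment. Step~1 of Section~\ref{sec:proof} applies, since it assumed nothing about $k$.

Suppose first that $\eta(a)\le k$ for some $a\in L(z)$. In the proof of Lemma~\ref{lem:round} we may choose the signs at each stage so that one prescribed edge never loses weight. Prescribing the edge $za$ in Step~1 gives a proportional labelling in which $z$ has color $a$. This color is used only once, so no edge is bad.

Otherwise $k<\eta(a)<2k$ for every $a\in L(z)$, so each of these colors is to be used once or twice. Take a proportional labelling. We may assume that it has a bad edge, and then every color of $L(z)$ appears on one or two leaves. Let $T$ be the set of those that appear on exactly one leaf, and let $t=|T|$. The colors of $L(z)$ occupy $2k-t$ of the $m\le 2k-2$ leaves. Thus $t\ge2$, and at most $t-2$ leaves have other colors. So at most $(k-t)+(t-2)=k-2$ colors outside $T$ are in use.

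Choose a leaf $u$ with a color $a\in T$. One of the $k-1$ colors in $L(u)\setminus\{a\}$, say $b$, is in $T$ or unused. Recolor $u$ with $b$ and $z$ with $a$. Now $a$ appears only on $z$, so no edge is bad. Every color of $L(z)$ is still used once or twice. Outside $L(z)$, the only possible change is that $b$ goes from zero uses to one. Hence the labelling is proportional.
\end{proof}

\end{document}
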